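# Canonical heights for correspondences by nested intervals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ingram attached a canonical height to the paths of a polarized correspondence, expressed it as an integral of local heights, and determined its variation in families. We give shorter proofs of all three theorems in their original generality. Each is an application of one elementary fact about nested intervals. We use no geometry of the path space and no fixed point theorem.

## 1. Introduction

### The theorems

Let $K$ be a number field and $k=\overline K$. Let $X$ be a projective variety over $K$, and let $C\subseteq X\times X$ be a subvariety whose projections $x,y$ are finite and surjective. Suppose that $L\in\operatorname{Div}(X)\otimes\mathbb R$ is a real Cartier divisor, that $\alpha>1$ is real, and that
$$y^*L-\alpha x^*L=\operatorname{div}(f),\qquad f\in K(C)^*\otimes\mathbb R. \tag{1}$$
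We assume neither that $L$ is ample nor that $X$ or $C$ is normal. In Theorems A and B the data may equally be defined over $k$, with the same proofs.

A *path* is a sequence $P=(a_0,a_1,\dots)$ in $X(k)$ whose *edges* $e_n=(a_n,a_{n+1})$ lie in $C(k)$. Let $\mathscr P$ be the set of paths, which is the set of $k$-points of Ingram's path scheme. Let $\sigma P=(a_1,a_2,\dots)$, and let $h$ be a Weil height for $L$. References to [I1] use its arXiv numbering.

**Theorem A** ([I1, Theorem 1.1]). *There is a unique function $\hat h:\mathscr P\to\mathbb R$ such that*
$$\hat h(\sigma P)=\alpha\hat h(P)\qquad\text{and}\qquad \hat h(P)=h(a_0)+O(1).$$

For a place $\mathfrak p$ of $K$ above the place $\ell$ of $\mathbb Q$, let $|\cdot|_{\mathfrak p}$ be the extension of the usual $|\cdot|_\ell$, raised to the power $[K_{\mathfrak p}:\mathbb Q_\ell]/[K:\mathbb Q]$. Let $M$ be the set of all extensions of these absolute values to $k$. Each $v\in M$ gives $\mathscr P$ the product $v$-adic topology. Put $\mathscr W=\{P: a_0\notin\operatorname{Supp}L\}$.

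**Theorem B** ([I1, Theorems 1.7 and 1.8]). *There is a $\sigma$-finite measure $\mu$ on $M$ such that, for every place $w$ of every finite extension $E/K$,*
$$\mu\{v: v\mid w\}=[E_w:K_w]/[E:K]. \tag{2}$$
*There is a function $\hat\lambda:\mathscr W\times M\to\mathbb R$ with the following properties.*

1. *$\hat\lambda(\cdot,v)$ is $v$-adically continuous.*
2. *$\hat\lambda(P,v)=\lambda(a_0,v)+O_v(1)$ for any local height $\lambda$ for $L$.*
3. *$\hat\lambda(\sigma P,v)=\alpha\hat\lambda(P,v)-\log|f(e_0)|_v$ whenever $P,\sigma P\in\mathscr W$.*
4. *$\hat\lambda(P,\cdot)$ is integrable, and $\hat h(P)=\int_M\hat\lambda(P,v)\,d\mu(v)$.*

The sign in property 3 is the one proved in [I1, §6]; the introduction of [I1] prints the opposite sign. The specialization theorem [I1, Theorem 1.5] is stated and proved in §6 as Theorem C.

### Previous proofs

These theorems are due to Ingram and extend results of Call and Silverman [CS] for morphisms. The simplest proofs I know in this generality are those of [I1]. A direct local treatment of the polynomial correspondences $g(y)=f(x)$ appears in [I2].

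Ingram proves Theorem A by Tate's method: telescope, sum a geometric series, apply the estimate to shifted paths, and use the Cauchy criterion. His proof of Theorem B rests on three sections (§§2, 5, 6), which:

- construct the path scheme, and construct $\mu$ by Carathéodory extension;
- introduce augmented divisors and descend Cartier divisors from inverse limits of varieties;
- prove a local-to-global theorem for heights on such limits;
- obtain $\hat\lambda$ from the Banach fixed point theorem;
- move divisors to extend $\int\hat\lambda\,d\mu$ to all paths, and identify it with $\hat h$ by a uniqueness argument.

### What is new

The contribution is in the proofs, and has two parts.

First, the one-step height inequality already says that certain intervals are nested. This gives the limit and its error bound together. For Theorem A the saving is modest, since Tate's argument is short, but the same lemma also drives the other two proofs.

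Second, a linear recursion carries the local decomposition of $h(a_0)$ to a local decomposition of every $h(a_n)$, even when the path meets $\operatorname{Supp}L$. The lemma then applies place by place, and the integral formula follows by integrating its error bound. With the measure taken from Haar measure, this replaces all the steps listed above.

The proof of Theorem C keeps the outline of [CS], but needs neither a comparison of fibral divisors nor the square-root estimate for heights on curves. It also shows that the error term is uniform in the path.

### Credit for the ingredients

The limit defining $\hat h$ is Tate's. Adding a constant to make such a sequence monotone is familiar from Green functions in complex dynamics [Si]. Our recursion unrolls to a series of a kind that goes back to Tate and is standard for morphisms [KS, CM]. Integration over places follows Gubler [G], and the construction from Haar measure appears in Allcock–Vaaler [AV]. Section 4 is Weil's classical theory of presentations [BG, §2.2], with Nullstellensatz coefficients tracked in a family as in [I3]. Ingram quotes Weil's theory. We prove the estimate we need from it, so that no work is hidden there.

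## 2. Nested intervals and the proof of Theorem A

**Lemma 1.** *Suppose that real numbers $u_0,u_1,\dots$ satisfy $|u_{n+1}-\alpha u_n|\le(\alpha-1)c$ for all $n$. Then $\hat u=\lim\alpha^{-n}u_n$ exists, and*
$$|\hat u-\alpha^{-n}u_n|\le\alpha^{-n}c\qquad(n\ge0).$$

*Proof.* The hypothesis can be rewritten as
$$\alpha(u_n-c)\le u_{n+1}-c\le u_{n+1}+c\le\alpha(u_n+c).$$
So the closed intervals $\alpha^{-n}[u_n-c,\,u_n+c]$ are nested. Take $\hat u$ in their intersection. ∎

*Proof of Theorem A.* By (1) and the functoriality of Weil heights [HS, Theorem B.3.2], there is a constant $c$ with
$$|h(b)-\alpha h(a)|\le(\alpha-1)c\qquad\text{for all }(a,b)\in C(k). \tag{3}$$
(This also follows from (7) and (8) below.) Apply Lemma 1 to $u_n=h(a_n)$ and set $\hat h(P)=\hat u$. The case $n=0$ gives $|\hat h(P)-h(a_0)|\le c$. Shifting the index in the limit gives $\hat h(\sigma P)=\alpha\hat h(P)$.

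Any function with these two properties takes at $P$ the value $\alpha^{-n}(h(a_n)+O(1))$ for every $n$, so it equals $\hat h$. ∎

## 3. The measure

For each place $\mathfrak p$ of $K$, fix a $K$-embedding $\iota_{\mathfrak p}:k\to\overline{K_{\mathfrak p}}$. Push the Haar probability measure on $\operatorname{Gal}(k/K)$ forward to $M$ by the map
$$\tau\longmapsto|\iota_{\mathfrak p}\tau(\cdot)|_{\mathfrak p}.$$
Let $\mu$ be the sum of these measures, a set being measurable when all its preimages are Borel. There are countably many $\mathfrak p$, and the places above each have mass one, so $\mu$ is $\sigma$-finite.

The restriction of $\iota_{\mathfrak p}\tau$ to $E$ is uniformly distributed among the $[E:K]$ embeddings $E\to\overline{K_{\mathfrak p}}$ over $K$. Since $E\otimes_KK_{\mathfrak p}=\prod_{w\mid\mathfrak p}E_w$, exactly $[E_w:K_{\mathfrak p}]$ of them induce $w$. This proves (2).

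For a nonzero $z\in E^{n+1}$, put $\|z\|_v=\max_i|z_i|_v$. The function $v\mapsto\log\|z\|_v$ is constant on each set $\{v:v\mid w\}$, and is zero on all but finitely many of them. By (2), its integral is the finite sum defining the absolute height $h_{\mathbb P}$ on projective space:
$$\int_M\log\|z\|_v\,d\mu(v)=h_{\mathbb P}([z]). \tag{4}$$
For $n=0$ this is the product formula.

## 4. Classical local heights

Let $T$ be $\operatorname{Spec}K$ or, for use in §6, an affine curve over $K$. Let $Y$ be a variety that is projective over $T$. Call a function of $(p,v)$ *admissible* if it is $v$-adically continuous in $p$ for each $v$, and $\mu$-integrable in $v$ for each $p$.

A real Cartier divisor $D$ on $Y$ has a local equation $g\in K(Y)^*\otimes\mathbb R$ at each $p\in Y(k)$. The condition $p\notin\operatorname{Supp}D$ means that $g$ lies in the subspace $\mathcal O_p^*\otimes\mathbb R$. In that case $\log|g(p)|_v$ is defined by linearity.

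A *presentation* of $D$ is a formal real combination $\sum r_j(D_j,F_j)$. Here the $D_j$ are Cartier divisors with $D=\sum r_jD_j$, and $F_j\subset K(Y)^*$ is a finite set of global sections generating $\mathcal O(D_j)$. Presentations exist because every Cartier divisor is a difference of very ample ones. Each $F_j$ defines a morphism to projective space. The associated Weil height and local height are
$$h_D(p)=\sum_j r_j\,h_{\mathbb P}(F_j(p)),$$
$$\lambda_D(p,v)=\sum_j r_j\log\max_{s\in F_j}|(g_js)(p)|_v-\log|g(p)|_v\qquad(p\notin\operatorname{Supp}D),$$
where $g_j$ is a local equation for $D_j$ at $p$ and $g=\prod g_j^{r_j}$.

The value of $\lambda_D$ does not depend on the choice of the $g_j$, and one choice serves on a Zariski neighbourhood of $p$. Hence, using (4), $\lambda_D$ is admissible and
$$\int_M\lambda_D(p,v)\,d\mu(v)=h_D(p)\qquad(p\notin\operatorname{Supp}D). \tag{5}$$
Both functions are linear in the presentation and commute with pullback by dominant morphisms, wherever the terms are defined. For $f=\prod f_j^{r_j}$, the presentation $\sum r_j(\operatorname{div}f_j,\{1/f_j\})$ of $\operatorname{div}f$ has height $0$ and local height $-\log|f|_v$.

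**Lemma 2** (Weil). *Let $\lambda_0$ be the local height of a presentation of the zero divisor. There is a finite list $S$ of elements of $\mathcal O(T)$, with repetitions allowed, such that*
$$|\lambda_0(p,v)|\le\sum_{q\in S}\log^+|q(p)|_v\qquad(p\in Y(k),\ v\in M).$$

*Proof.* Since $\mathbb R$ is flat over $\mathbb Z$, the relation $\sum r_jD_j=0$ is a real combination of integer relations among the $D_j$ in $\operatorname{Div}(Y)$. By linearity we may assume that the $r_j$ are integers.

Replacing $(D_1,F_1)+(D_2,F_2)$ by $(D_1+D_2,F_1F_2)$, where $F_1F_2$ is the set of products, does not change the local height. Collecting positive and negative terms therefore reduces us to a presentation $(D,F)-(D,F')$. Then
$$\lambda_0(p,v)=\log\bigl(\|z\|_v/\|z'\|_v\bigr),$$
where $[z:z']$ is the image of $p$ under $(F:F'):Y\to\mathbb P^n_T$.

The image of $Y$ is closed and misses $\{z'=0\}$. By the Nullstellensatz it satisfies equations
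$$z_i^N=\sum_jQ_{ij}(z,z')\,z'_j\qquad\text{for all } i,$$
where $N\ge1$ and the $Q_{ij}$ are forms of degree $N-1$ over $\mathcal O(T)$. Let $S$ list the coefficients of the $Q_{ij}$, together with a positive integer bounding the number of terms on each right side. If $\|z\|_v\ge\|z'\|_v$, the triangle inequality gives
$$\|z\|_v^N\le\|z\|_v^{N-1}\,\|z'\|_v\prod_{q\in S}\max(1,|q(p)|_v).$$
This is the required upper bound on $\lambda_0$, which is trivial if $\|z\|_v<\|z'\|_v$. For the lower bound, interchange $F$ and $F'$ and join the two lists. ∎

Now fix a presentation of $L$, with height $h$ and local height $\lambda$. By (1) it yields a presentation of the zero divisor $y^*L-\alpha x^*L-\operatorname{div}f$ on $C$. Let $\gamma$ be its local height. The zero divisor has empty support, so **$\gamma$ is defined and admissible on all of $C(k)\times M$.** For an edge $e=(a,b)$, linearity, (5) and Lemma 2 give, respectively,
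$$\gamma(e,v)=\lambda(b,v)-\alpha\lambda(a,v)+\log|f(e)|_v\qquad\text{if }a,b\notin\operatorname{Supp}L, \tag{6}$$
$$\int_M\gamma(e,v)\,d\mu(v)=h(b)-\alpha h(a)\qquad\text{for every }e, \tag{7}$$
$$|\gamma(e,v)|\le\sum_{q\in S}\log^+|q(e)|_v\qquad\text{for every }e. \tag{8}$$

## 5. Proof of Theorem B

The measure was constructed in §3. Any two local heights for $L$ differ by $O_v(1)$ [La, Chapter 10, §2], so it suffices to use the $\lambda$ just fixed.

Here $T$ is a point, so the $q\in S$ are constants. Thus (8) reads $|\gamma(e,v)|\le(\alpha-1)c(v)$, where $c$ is a finite-valued integrable function independent of $e$. For $P\in\mathscr W$ define
$$u_0(P,v)=\lambda(a_0,v),\qquad u_{n+1}(P,v)=\alpha u_n(P,v)+\gamma(e_n,v).$$
By induction, using (5) and (7), each $u_n$ is admissible and
$$\int_Mu_n(P,v)\,d\mu(v)=h(a_n).$$
Lemma 1 gives a limit $\hat\lambda(P,v)=\lim\alpha^{-n}u_n(P,v)$ with
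$$|\hat\lambda(P,v)-\alpha^{-n}u_n(P,v)|\le\alpha^{-n}c(v). \tag{9}$$

*Property 1.* By (9), $\hat\lambda(\cdot,v)$ is a uniform limit of continuous functions.

*Property 2.* This is (9) with $n=0$.

*Property 3.* The sequences $u_n(\sigma P,v)$ and $u_{n+1}(P,v)$ satisfy the same recursion, so their difference is multiplied by $\alpha$ at each step. Its initial value is given by (6). Hence
$$u_n(\sigma P,v)-u_{n+1}(P,v)=-\alpha^n\log|f(e_0)|_v.$$
Divide by $\alpha^n$ and let $n\to\infty$.

*Property 4.* The function $\hat\lambda(P,\cdot)$ is measurable as a pointwise limit, and integrable by (9). Integrating (9) gives
$$\Bigl|\int_M\hat\lambda(P,v)\,d\mu(v)-\alpha^{-n}h(a_n)\Bigr|\le\alpha^{-n}\int_Mc\,d\mu.$$
Let $n\to\infty$. ∎

**Paths starting on the support.** Unrolling the recursion gives
$$\hat\lambda(P,v)-\lambda(a_0,v)=\sum_{n\ge0}\alpha^{-n-1}\gamma(e_n,v).$$
The series converges uniformly on all of $\mathscr P$, to an admissible function bounded in absolute value by $c(v)$. So $\hat\lambda$ is a local height for the pullback of $L$ to the path space, as also asserted in [I1, §6].

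To decompose $\hat h(P)$ when $a_0\in\operatorname{Supp}L$, apply Theorem B to $L-\operatorname{div}g$, where $g$ is a local equation for $L$ at $a_0$. The function $h$ is also a Weil height for this divisor, so $\hat h$ is unchanged.

## 6. Specialization

Let $U$ be a geometrically integral curve over $K$, with a Weil height $h_U$ of degree one. Let $X\to U$ be a projective family, and let $C\subseteq X\times_UX$ be a subvariety with finite surjective projections. Suppose that $y^*L-\alpha x^*L$ is linearly equivalent to a fibral divisor.

After removing finitely many points from $U$, as in [I1], we may assume that $U$ is smooth and affine and that (1) holds. Then §4 applies with $T=U$. The function $h$ restricts to a Weil height for $L$ on each closed fibre. The same presentation gives a function field height $h_{\rm gen}$ on the generic fibre. On each fibre $\hat h$ is defined as in §2. The required inequality (3) follows from (7) and (8) on closed fibres, and from the functoriality of heights over $K(U)$ on the generic fibre.

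Let $\mathscr U$ be an irreducible scheme, not necessarily of finite type, with generic point $\eta$ and a dominant morphism $\varphi:\mathscr U\to U$. Let $P=(a_n)$ be a $\mathscr U$-valued path: the $a_n:\mathscr U\to X$ are $U$-morphisms, and each $(a_n,a_{n+1})$ factors through $C$. Assume that $a_0$ comes from a section of $X\to U$. For $t\in\mathscr U(k)$, write $P_t=(a_n(t))$ and $H(t)=h_U(\varphi(t))$.

**Theorem C** ([I1, Theorem 1.5]). *As $H(t)\to\infty$,*
$$\hat h(P_t)=\bigl(\hat h(P_\eta)+o(1)\bigr)H(t).$$
*The $o(1)$ is uniform over all $(\mathscr U,P)$ with the same initial section.*

We use one classical fact [HS, Proposition B.3.5]. If $D,D'$ are divisors on a smooth projective curve over $k$ and $\deg D'>0$, then
$$h_D/h_{D'}\longrightarrow\deg D/\deg D'\qquad\text{as }h_{D'}\to\infty. \tag{10}$$

*Proof.* Put $u_n(t)=h(a_n(t))/H(t)$. Integrating (8) and using (7) gives
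$$|u_{n+1}(t)-\alpha u_n(t)|\le\frac1{H(t)}\sum_{q\in S}h_{\mathbb P}\bigl([1:q(\varphi(t))]\bigr)\le(\alpha-1)c$$
once $H(t)$ is large. The last step uses (10). Both $c$ and the threshold on $H(t)$ depend only on the family and the chosen heights. Enlarge $c$ so that (3) also holds on the generic fibre.

Since $x$ is finite, induction shows that $a_n(\eta)$ belongs to a finite set of closed points of the generic fibre, determined by $n$ and the initial section. Its closure $V_n\subseteq X$ is a curve, finite over $U$, that contains every $a_n(t)$.

Let $V$ be the smooth projective model of a geometric component of $V_n$, and let $d$ be its degree over $U$. By the definition of the function field height,
$$d_n:=h_{\rm gen}(a_n(\eta))=\frac1d\sum_jr_j\deg_VF_j^*\mathcal O(1).$$
The components are conjugate, so all give the same number. Applying (10) on each of them shows that $u_n(t)\to d_n$ as $H(t)\to\infty$.

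Lemma 1, applied to the sequences $(u_n(t))$ and $(d_n)$, now gives
$$\Bigl|\frac{\hat h(P_t)}{H(t)}-\hat h(P_\eta)\Bigr|\le\alpha^{-n}\bigl(2c+|u_n(t)-d_n|\bigr).$$
Let $H(t)\to\infty$ and then $n\to\infty$. The convergence is uniform because, for each $n$, only finitely many curves $V_n$ can occur. ∎

## References

- [AV] D. Allcock and J. D. Vaaler, *A Banach space determined by the Weil height*, Acta Arith. 136 (2009), 279–298.
- [BG] E. Bombieri and W. Gubler, *Heights in Diophantine Geometry*, Cambridge University Press, 2006.
- [CS] G. S. Call and J. H. Silverman, *Canonical heights on varieties with morphisms*, Compositio Math. 89 (1993), 163–205.
- [CM] H. Chen and A. Moriwaki, *Algebraic dynamical systems and Dirichlet's unit theorem on arithmetic varieties*, arXiv:1312.3528.
- [G] W. Gubler, *Heights of subvarieties over M-fields*, in Arithmetic Geometry (Cortona, 1994), Cambridge University Press, 1997, 190–227.
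- [HS] M. Hindry and J. H. Silverman, *Diophantine Geometry: An Introduction*, Springer, 2000.
- [I1] P. Ingram, *Canonical heights for correspondences*, Trans. Amer. Math. Soc. 371 (2019), 1003–1027; arXiv:1411.1041.
- [I2] P. Ingram, *Critical dynamics of variable-separated affine correspondences*, arXiv:1411.6954.
- [I3] P. Ingram, *Variation of the canonical height in a family of polarized dynamical systems*, arXiv:2104.12877.
- [KS] S. Kawaguchi and J. H. Silverman, *Nonarchimedean Green functions and dynamics on projective space*, arXiv:0706.2169.
- [La] S. Lang, *Fundamentals of Diophantine Geometry*, Springer, 1983.
- [Si] N. Sibony, *Dynamique des applications rationnelles de $\mathbb P^k$*, Panoramas et Synthèses 8, Soc. Math. France, 1999.
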